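\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T^\ve}
\newcommand{\D}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sy}{\operatorname{S}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bM}{\boldsymbol M}

\title[Water transport in periodic plant tissues]{A short proof of the homogenization theorem for water transport in periodic plant tissues}
\author{Claude}
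\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a plant tissue, water moves through the cell interiors and the porous cell walls, and osmosis drives it across the membranes between them. Chavarr\'ia-Krauser and Ptashnyk modelled this by a Stokes--Darcy system coupled to transport equations for a solute, and derived a macroscopic Darcy law with an osmotic force. We give a short self-contained proof of their result. The Stokes flow is eliminated cell by cell, which leaves a coercive problem for the pressures in the walls. After unfolding, the coupled system becomes a fixed point equation for a map which is a contraction, uniformly in the cell size, and converges pointwise. Existence, uniqueness and strong two-scale convergence then follow together. We amend the original statement in two places: one cell problem, and the time regularity of the limit at the initial time.
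\end{abstract}

\maketitle

\noindent{\it AMS subject classifications:} 35B27, 35K61, 76M50, 76S05, 76D07.

\section{Introduction}

The living contents of plant cells, joined by plasmodesmata, form the symplast, and the porous walls around them form the apoplast. Water flows in both compartments, and it crosses the membrane between them in response to differences of pressure and of solute concentration. Since van den Honert \cite{Honert}, such a system has been pictured as a network of hydraulic resistors. Chavarr\'ia-Krauser and Ptashnyk \cite{CP} proposed a continuum model, with Stokes flow inside the cells, Darcy flow in the walls, and a solute carried across the membranes by proteins. Their main result consists of the two theorems of \cite[Section~5]{CP}. As the cell size $\ve$ tends to zero, the flow in a periodic tissue obeys
\[
v+\bK\nabla p=\bM(c_s-c_a),\qquad \dv v=0,
\]
where the symplastic and apoplastic concentrations $c_s,c_a$ solve two convection--diffusion equations, coupled through ordinary differential equations for the proteins.

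The proof in \cite{CP} builds on the analysis of vuggy media by Arbogast and Lehr \cite{AL}. The flow is treated as a saddle point problem on the whole tissue, and the pressures are controlled by restriction operators of the type introduced in \cite{Tartar,Allaire89}. The concentrations are obtained from Schauder's theorem, extended to the whole domain, and shown to be compact by estimating their time derivatives. The proteins are handled by a Cauchy sequence argument from \cite{MP}, and uniqueness is proved separately. Compactness of the concentrations also underlies later work on related models \cite{PP,GPPW,Eden}. We know of no other proof for the model of \cite{CP}.

We replace these steps by two observations. First, the Stokes flow in a cell is determined by the pressures in its wall and by the osmotic load. Eliminating it leaves a symmetric coercive problem for the wall pressures, which is homogenized like a scalar diffusion equation. Second, the unfolded microscopic problems are fixed point equations $u^\ve=\Phi^\ve(u^\ve)$ in one space, and all $\Phi^\ve$ are contractions with constant $1/2$. If $\Phi^\ve\to\Phi^0$ pointwise, then $\Phi^0$ has a unique fixed point $u^0$, and
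\begin{equation}\label{key}
\|u^\ve-u^0\|\le 2\,\|\Phi^\ve(u^0)-\Phi^0(u^0)\|\to0 .
\end{equation}
Thus only two linear problems have to be homogenized. The convergence proof uses no restriction or extension operator, no inf-sup condition on the tissue, no strong compactness theorem and no estimate of time derivatives.

The ingredients have precedents. Pressure formulations and interface operators for Stokes--Darcy systems are surveyed in \cite{DQ}. The unfolding operator, and the comparison of opposite faces in the Appendix, are due to Cioranescu, Damlamian and Griso \cite{CDG}; see also \cite{CDDGZ}. Strong two-scale convergence is deduced from convergence of energies as in \cite{Allaire92}, and the maximum bound is Moser's iteration \cite{Moser}. Closest to \eqref{key} is the work of Mielke, Reichelt and Thomas \cite{MRT}, who replace compactness by a Gronwall estimate for unfolded solutions. Contraction arguments are used for a limit problem in \cite{PP} and for the homogenization of nonlinear elliptic systems in \cite{Recke}.

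Our conclusions differ from those printed in \cite{CP} in three respects. We obtain strong convergence of the velocities, which is needed because the velocity cut-off is nonlinear; \cite{CP} treats it as linear in the limit passage. Our cell problem for $\bM$ retains the flow through the plasmodesmata, which is present in the two-scale system of \cite{CP} but is omitted when that system is solved. Finally, the assertion $c_a,c_s\in H^1(0,T;H^1(\Omega))$ is false for some admissible data. We prove it away from $t=0$, and characterize the data for which it holds up to $t=0$. The two printed theorems follow from ours in every case in which they are true.

Section~\ref{sec:model} states the model, and Section~\ref{sec:wp} proves its well-posedness. The macroscopic equations are derived in Section~\ref{sec:macro}, where the main results are Theorems~\ref{thm:darcy}--\ref{thm:time}. The one lemma on unfolding that we need is proved in the Appendix.

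\section{Mathematical formulation of the microscopic model}\label{sec:model}

We use the geometry of \cite[Section~3]{CP}. In the unit cell $Y=(0,1)^3$, the cell interior $Y_z$ is a smooth domain with $\overline Y_z\subset Y$. The membrane is $\Gamma=\partial Y_z$, with outer normal $n$, and the wall is $Y_a=Y\setminus\overline Y_z$. Plasmodesmata cross an open part $Y_{as}$ of the wall, and the symplast $Y_s$ is the interior of $\overline Y_z\cup\overline Y_{as}$. Put $\Gamma_{as}=\Gamma\cap\partial Y_{as}$ and $\Gamma_z=\Gamma\setminus\Gamma_{as}$. The sets $Y_a,Y_s$ are Lipschitz domains, $\Gamma_z$ has positive area, and $Y_{as}$ consists of finitely many Lipschitz domains, each bordering $\Gamma$ in a set of positive area. The boundary of $Y_{as}$ meets opposite faces of $Y$ in sets of positive area which are translates of each other.

The tissue is a cube $\Omega$ tiled by cells $\ve(k+Y)$, $k\in\mathbb Z^3$, with $\ve\le1$, and $\Omega_T=(0,T)\times\Omega$. Periodic repetition of the parts of $Y$ gives open sets $\Omega^\ve_z,\Omega^\ve_a,\Omega^\ve_{as},\Omega^\ve_s$ and surfaces $\Gamma^\ve,\Gamma^\ve_z,\Gamma^\ve_{as}$. The sets $\Omega_a^\ve,\Omega_s^\ve$ are connected and Lipschitz. The outer normal of $\Omega$ or $Y$ is $\nu$. All coefficients are $Y$-periodic, and in microscopic equations they are evaluated at $y=x/\ve$. Throughout, $l\in\{a,s\}$, and $l'$ is the other index.

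We omit the superscript $\ve$ on the unknowns until Section~\ref{sec:macro}. The three velocities are divergence free and satisfy
\begin{equation}\label{flow}
-\ve^2\eta\Delta v_z+\nabla p_z=0\ \text{ in }\Omega_z^\ve,\qquad
v_a=-K_a\nabla p_a\ \text{ in }\Omega_a^\ve,\qquad
v_{sp}=-K_{sp}\nabla p_{sp}\ \text{ in }\Omega_{as}^\ve .
\end{equation}
With $\Sy$ the symmetric gradient and $\sigma=p_z-2\ve^2\eta(\Sy v_z\,n)\cdot n$, the stress conditions are
\begin{equation}\label{stress}
\sigma-p_a=\ve\delta(c_s-c_a)+\ve\kappa\,v_a\cdot n\ \text{ on }\Gamma^\ve,\qquad \sigma=p_{sp}\ \text{ on }\Gamma^\ve_{as},
\end{equation}
and the kinematic conditions are
\begin{equation}\label{kin}
\begin{gathered}
v_z\times n=0\ \text{ on }\Gamma^\ve,\qquad v_z\cdot n=v_a\cdot n\ \text{ on }\Gamma_z^\ve,\qquad v_z\cdot n=(v_a+v_{sp})\cdot n\ \text{ on }\Gamma^\ve_{as},\\
v_a\cdot\nu=v_D\ \text{ on }\partial\Omega,\qquad v_{sp}\text{ has zero normal trace on }\partial\Omega_{as}^\ve\setminus\Gamma_{as}^\ve .
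\end{gathered}
\end{equation}
Let $v_s,p_s$ equal $v_z,p_z$ in the cell interiors and $v_{sp},p_{sp}$ in the plasmodesmata. Let $H_M$ truncate each component of a vector to $[-M,M]$. The concentrations satisfy
\begin{equation}\label{conc}
\partial_tc_l-\dv\big(D_l\nabla c_l-H_M(v_l)c_l\big)=F_l(c_l)\ \text{ in }\Omega_l^\ve,\qquad c_l(0)=c_l^\ini .
\end{equation}
Compartment $l$ receives the amount $\ve G_l$ per unit area and time on $\Gamma^\ve$, where
\[
G_l(c_l,\vartheta)=\beta_{l'}\vartheta_{b,l'}-\alpha_lc_l\vartheta_{f,l},
\]
and there is no flux through the rest of its boundary. The free and bound transporters $\vartheta=(\vartheta_{f,l},\vartheta_{b,l})_{l=a,s}$ on $\Gamma^\ve$ start from $\vartheta^{\ve,\ini}$ and obey
\begin{equation}\label{ode}
\begin{aligned}
\partial_t\vartheta_{f,l}&=R_l(\vartheta_{f,l})-\alpha_lc_l\vartheta_{f,l}+\beta_l\vartheta_{b,l}-\gamma_{f,l}\vartheta_{f,l},\\
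\partial_t\vartheta_{b,l}&=\alpha_lc_l\vartheta_{f,l}-(\beta_l+\gamma_{b,l})\vartheta_{b,l}.
\end{aligned}
\end{equation}

We write $\la\cdot,\cdot\ra_\Sigma$ and $\|\cdot\|_\Sigma$ for the scalar product and norm of $L^2(\Sigma)$. Constants $C$ do not depend on $\ve$. The unfolding of $u$ is $\T u(x,y)=u(\ve[x/\ve]+\ve y)$, where $[\cdot]$ is the integer part. A change of variables gives
\[
\int_{\Omega_j^\ve}u=\int_{\Omega\times Y_j}\T u,\qquad \ve\int_{\Gamma^\ve}u=\int_{\Omega\times\Gamma}\T u,\qquad \nabla_y\T u=\ve\T\nabla u,
\]
and $\T u\to u$ in $L^2(\Omega\times Y)$ for fixed $u\in L^2(\Omega)$. Strong $L^2$-convergence of $\T u^\ve$ is called strong two-scale convergence of $u^\ve$.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item The constants $\eta,M$ are positive. The functions $\kappa>0$ and $\delta$ are constant on each of $\Gamma_z,\Gamma_{as}$.
\item The matrices $K_a(y),K_{sp}(y),D_l(t,y)$ are bounded, symmetric and uniformly elliptic, and $\partial_tD_l$ is bounded.
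\item The functions $F_l(t,y,\xi)$, $R_l(t,y,\xi)$ are measurable and uniformly Lipschitz in $\xi$. Moreover $F_l$ is differentiable in $t$, $|F_l|+|\partial_tF_l|\le C(1+|\xi|)$, $F_l(t,y,0)\ge0$, and $0\le R_l\le C(1+\xi)$ for $\xi\ge0$.
\item The functions $\alpha_l,\beta_l,\gamma_{f,l},\gamma_{b,l}$ of $(t,y)$ are bounded and nonnegative, and $\partial_t\alpha_l,\partial_t\beta_l$ are bounded.
\item The data $c_l^\ini\in H^2(\Omega)$ are nonnegative. The data $\vartheta^{\ve,\ini}$ are nonnegative and uniformly bounded, and $\T\vartheta^{\ve,\ini}\to\vartheta^\ini$ in $L^2(\Omega\times\Gamma)$.
\item $v_D=V_D\cdot\nu$ with $V_D\in H^1(\Omega)^3$ and $\dv V_D=0$.
\end{itemize}
\end{assumption}

This covers the hypotheses of \cite{CP}, where $\kappa>0$ is implicit. The transporter data there are products $\vartheta_1(x)\vartheta_2(x/\ve)$ of bounded functions, and the convergence above is the property used there. It holds if $\vartheta_1\in C(\overline\Omega)$, and for any bounded $\vartheta_1$ if its values on $\Gamma^\ve$ are read as cell averages.

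Let $X$ be one of the spaces
\[
H^1(Y_a),\qquad H^1(Y_s),\qquad \Pi=H^1(Y_a)\times H^1(Y_{as}).
\]
Elements of $\Pi$ are written $\pi=(\pi_a,\pi_{sp})$, and a scalar function $q$ is identified with $(q,q)$. Let $\dot X=X/\R$, let $X_\per$ consist of the elements with equal traces on opposite faces of $Y$, and let $X^\ve$ be the analogue of $X$ on the microscopic domains. Put $X^0=H^1(\Omega)\times L^2(\Omega;\dot X_\per)$. For $u\in X^\ve$ and $(q,q^1)\in X^0$ define elements of $L^2(\Omega;\dot X)$ by
\[
\D^\ve u=\ve^{-1}\T u,\qquad \D^0(q,q^1)=y\cdot\nabla q+q^1 .
\]
Their norms are always those of this space, so functions of $x$ alone are factored out. Note that $\nabla_y\D^\ve u=\T\nabla u$. Finally, $m^\ve u(x)$ is the mean value of $\T u(x,\cdot)$, or of its first component if $X=\Pi$.

\section{Well-posedness and a priori estimates}\label{sec:wp}

Let $\mathcal V_D^\ve$ be the set of triples
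\[
(v_z,v_a,v_{sp})\in H^1(\Omega_z^\ve)^3\times H(\dv,\Omega_a^\ve)\times H(\dv,\Omega_{as}^\ve)
\]
which satisfy $v_a\cdot n\in L^2(\Gamma^\ve)$ and \eqref{kin}. Let $\mathcal V_0^\ve$ be the same set with $v_D=0$.

\begin{definition}\label{def}
A weak solution consists of the following functions.

(i) Divergence free velocities in $\mathcal V_D^\ve$, and pressures in $L^2$ whose three integrals sum to zero, all square integrable in time, such that for a.e.\ $t$ and all $\psi\in\mathcal V_0^\ve$
\begin{multline}\label{mom}
2\eta\ve^2\la\Sy v_z,\Sy\psi_z\ra_{\Omega_z^\ve}-\la p_z,\dv\psi_z\ra_{\Omega_z^\ve}
+\la K_a^{-1}v_a,\psi_a\ra_{\Omega_a^\ve}-\la p_a,\dv\psi_a\ra_{\Omega_a^\ve}\\
+\la K_{sp}^{-1}v_{sp},\psi_{sp}\ra_{\Omega_{as}^\ve}-\la p_{sp},\dv\psi_{sp}\ra_{\Omega_{as}^\ve}
+\ve\la\kappa v_a\cdot n+\delta(c_s-c_a),\psi_a\cdot n\ra_{\Gamma^\ve}=0 .
\end{multline}

(ii) Bounded $c_l\in L^2(0,T;H^1(\Omega_l^\ve))\cap H^1(0,T;H^1(\Omega_l^\ve)')$ with $c_l(0)=c_l^\ini$, such that for a.e.\ $t$ and all $\varphi\in H^1(\Omega_l^\ve)$
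\[
\la\partial_tc_l,\varphi\ra+\la D_l\nabla c_l-H_M(v_l)c_l,\nabla\varphi\ra_{\Omega_l^\ve}=\la F_l(c_l),\varphi\ra_{\Omega_l^\ve}+\ve\la G_l(c_l,\vartheta),\varphi\ra_{\Gamma^\ve}.
\]

(iii) A bounded solution $\vartheta$ of \eqref{ode} with $\vartheta(0)=\vartheta^{\ve,\ini}$.
\end{definition}

The definition in \cite{CP} also requires $\partial_tc_l\in L^2$. Every solution in that sense is therefore a solution in ours.

\subsection{Existence and estimates for velocities and pressures}

We begin with one cell. A Stokes velocity $\psi$ and a flux $\phi$ through the membrane form an element $\Psi=(\psi,\phi)$ of
\[
W=\{(\psi,\phi)\in H^1(Y_z)^3\times L^2(\Gamma):\ \psi\times n=0\text{ on }\Gamma,\ \psi\cdot n=\phi\text{ on }\Gamma_z\}.
\]
Let $W_d$ be the subspace on which $\dv\psi=0$. For $\pi\in\Pi$ put
\[
a(\Psi,\Psi')=2\eta\la\Sy\psi,\Sy\psi'\ra_{Y_z}+\la\kappa\phi,\phi'\ra_\Gamma,\qquad
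E(\pi,\Psi)=\la\pi_a,\phi\ra_\Gamma+\la\pi_{sp},\psi\cdot n-\phi\ra_{\Gamma_{as}} .
\]
For a smooth scalar function $q$ we have
\begin{equation}\label{scalar}
E(q,\Psi)=\la q,\psi\cdot n\ra_\Gamma=\int_{Y_z}\dv(q\psi)\,dy .
\end{equation}

\begin{lemma}\label{lem:cell}
For $\pi\in\Pi$ and $g\in L^2(\Gamma)$ there are unique $U=(v_z,v_\Gamma)\in W_d$ and $\pi_z\in L^2(Y_z)$ with
\begin{equation}\label{local}
a(U,\Psi)-\la\pi_z,\dv\psi\ra_{Y_z}+E(\pi,\Psi)+\la\delta g,\phi\ra_\Gamma=0\qquad\text{for all }\Psi\in W .
\end{equation}
They are bounded linear functions of $(\pi,g)$. Adding a constant to $\pi$ adds it to $\pi_z$ and leaves $U$ unchanged. Put $v_a=-K_a\nabla\pi_a$, $v_{sp}=-K_{sp}\nabla\pi_{sp}$ and
\[
B(\pi,g;\rho)=-\la v_a,\nabla\rho_a\ra_{Y_a}-\la v_{sp},\nabla\rho_{sp}\ra_{Y_{as}}-E(\rho,U).
\]
Then $B$ is a bounded bilinear form on $(\dot\Pi\times L^2(\Gamma))\times\dot\Pi$, and $b(\pi,\rho)=B(\pi,0;\rho)$ is symmetric and coercive on $\dot\Pi$.
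\end{lemma}

\begin{proof}
A rigid motion vanishing on $\Gamma_z$ is zero, so Korn's inequality gives $\|\psi\|_{H^1(Y_z)}\le C(\|\Sy\psi\|_{Y_z}+\|\psi\|_{\Gamma_z})$. Since $|\psi|=|\phi|$ on $\Gamma_z$, the form $a$ is coercive on $W$. The Lax--Milgram lemma yields $U$ satisfying \eqref{local} for $\Psi\in W_d$.

The divergence maps $H_0^1(Y_z)^3$ onto the $L^2$-functions of mean zero \cite[Chapter~I]{GR}, and $W$ contains $(\tilde n,1)$ for a smooth extension $\tilde n$ of $n$. Hence $\Psi\mapsto\dv\psi$ maps $W$ onto $L^2(Y_z)$. A functional vanishing on its kernel $W_d$ is therefore represented by a unique $\pi_z$, with a bound. The statements about constants follow from \eqref{scalar}.

Let $U_\pi$ be the solution for $g=0$. By \eqref{local}, $-E(\rho,U_\pi)=a(U_\rho,U_\pi)$, so
\[
b(\pi,\rho)=\la K_a\nabla\pi_a,\nabla\rho_a\ra_{Y_a}+\la K_{sp}\nabla\pi_{sp},\nabla\rho_{sp}\ra_{Y_{as}}+a(U_\pi,U_\rho).
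\]
Testing \eqref{local} with $\psi=0$ and $\phi=1_{\Gamma_{as}}(\pi_a-\pi_{sp})$ gives $\|\pi_a-\pi_{sp}\|^2_{\Gamma_{as}}\le Ca(U_\pi,U_\pi)$. Coercivity now follows from Poincar\'e's inequality in $Y_a$ and in each component of $Y_{as}$.
\end{proof}

For $g\in L^2(\Omega\times\Gamma)$, we seek $p\in\Pi^\ve/\R$ such that
\begin{equation}\label{press}
\int_\Omega B(\D^\ve p,g;\D^\ve q)\,dx=-\la v_D,q_a\ra_{\partial\Omega}\qquad\text{for all }q\in\Pi^\ve .
\end{equation}
Let $v^\ve[g]$ be the triple $(v_z,v_a,v_{sp})$ which Lemma~\ref{lem:cell} assigns, for each $x$, to $(\D^\ve p,g)$. We measure it in $L^2(\Omega;H^1(Y_z)\times L^2(Y_a)\times L^2(Y_{as}))$.

\begin{theorem}\label{thm:flow}
Problem \eqref{press} has a unique solution, and
\begin{equation}\label{flowest}
\|\D^\ve p\|\le C(1+\|g\|_{\Omega\times\Gamma}),\qquad \|v^\ve[g]-v^\ve[g']\|\le C\|g-g'\|_{\Omega\times\Gamma}.
\end{equation}
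For given $c_a,c_s$, part (i) of Definition~\ref{def} has a unique solution. Its wall pressures $p=(p_a,p_{sp})$ solve \eqref{press} with $g=\T(c_s-c_a)$, its unfolded velocities are $v^\ve[g]$, and $\ve^{-1}\T p_z$ is the function $\pi_z$ belonging to $(\ve^{-1}\T p,g)$.
\end{theorem}

\begin{proof}
Sum the flux of $q_aV_D$ over the boundaries of all cells. The interior faces cancel, so
\begin{equation}\label{bdry}
\la v_D,q_a\ra_{\partial\Omega}=\int_\Omega\la\T V_D\cdot\nu,(\D^\ve q)_a\ra_{\partial Y}\,dx .
\end{equation}
The integrand is well defined modulo constants because $\dv V_D=0$. Thus \eqref{bdry} is at most $C\|\D^\ve q\|$ in absolute value. By Lemma~\ref{lem:unf}(a), $\|\D^\ve q\|$ is a Hilbert norm on $\Pi^\ve/\R$. The Lax--Milgram lemma and Lemma~\ref{lem:cell} give the first assertion.

Let $q\in\Pi^\ve$, let $\psi$ belong to $\mathcal V_0^\ve$ or $\mathcal V_D^\ve$, and put $\Psi=\T(\psi_z,\psi_a\cdot n)$. Green's formula reads
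\begin{equation}\label{green}
\int_{\Omega_a^\ve}\dv(q_a\psi_a)+\int_{\Omega_{as}^\ve}\dv(q_{sp}\psi_{sp})=\la\psi_a\cdot\nu,q_a\ra_{\partial\Omega}-\int_\Omega E(\ve^{-1}\T q,\Psi)\,dx .
\end{equation}
Every cellwise constant $W$-valued function $\Psi$ comes from some $\psi\in\mathcal V_0^\ve$. Indeed, one can take for $\psi_a,\psi_{sp}$ the gradients of weak solutions of $-\Delta\chi+\chi=0$ with the required Neumann data.

Suppose that (i) holds. Compactly supported $\psi_a,\psi_{sp}$ in \eqref{mom} give $p\in\Pi^\ve$ and the Darcy laws in \eqref{flow}. By \eqref{green} with $q=p$, identity \eqref{mom} is then the integral over $\Omega$ of \eqref{local}, with
\[
\pi=\ve^{-1}\T p,\qquad \pi_z=\ve^{-1}\T p_z,\qquad U=\T(v_z,v_a\cdot n).
\]
Hence \eqref{local} holds in every cell. Formula \eqref{green} with $\psi=v$ is now \eqref{press}.

Conversely, let $p$ solve \eqref{press}, and define $p_z$ and the velocities by Lemma~\ref{lem:cell}. Then \eqref{press} says that $v_a,v_{sp}$ are divergence free, that $\T(v_a\cdot n)=v_\Gamma$, and that \eqref{kin} holds. The same computation gives \eqref{mom}. The normalization of the pressures fixes the free constant.
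\end{proof}

\subsection{Existence and estimates for the solute and the transporters}

For data $N=(f,G,J)$ in $L^2(\Omega_T\times Y_l)\times L^2(\Omega_T\times\Gamma)\times L^2(\Omega_T\times Y_l)^3$, consider the linear problem
\begin{equation}\label{lin}
\begin{gathered}
\la\partial_tc,\varphi\ra+\la D_l\T\nabla c,\T\nabla\varphi\ra_{\Omega\times Y_l}=\Lambda(\varphi)\quad\text{for all }\varphi\in H^1(\Omega_l^\ve),\qquad c(0)=c_l^\ini,\\
\Lambda(\varphi)=\la f,\T\varphi\ra_{\Omega\times Y_l}+\la G,\T\varphi\ra_{\Omega\times\Gamma}+\la J,\T\nabla\varphi\ra_{\Omega\times Y_l}.
\end{gathered}
\end{equation}
The trace inequality in the unit cell gives
\begin{equation}\label{trace}
\|\T\varphi\|^2_{\Omega\times\Gamma}\le C\|\varphi\|_{\Omega_l^\ve}\|\varphi\|_{H^1(\Omega_l^\ve)} .
\end{equation}
By Lions' theorem \cite[Chapter~III]{Sh}, \eqref{lin} has a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, a space which embeds in $C([0,T];L^2)$. Write $\|\cdot\|_\lambda$ for any space-time $L^2$-norm taken with the measure $e^{-2\lambda t}dt$. Testing with $e^{-2\lambda t}c$ gives
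\begin{equation}\label{energy}
\tfrac12e^{-2\lambda T}\|c(T)\|^2_{\Omega_l^\ve}+\lambda\|c\|_\lambda^2+\|D_l^{1/2}\T\nabla c\|_\lambda^2=\tfrac12\|c(0)\|^2_{\Omega_l^\ve}+\int_0^Te^{-2\lambda t}\Lambda(c)\,dt .
\end{equation}

We now define a map $\Phi^\ve$ on the space
\[
Z=\prod_{l=a,s}\big(L^2(\Omega_T\times Y_l)\times L^2(\Omega_T\times\Gamma)\big),
\]
which does not depend on $\ve$. For $u=(u_a,u_s)\in Z$, we regard $u_l$ as a function on the disjoint union of $\Omega_T\times Y_l$ and $\Omega_T\times\Gamma$. Fix a compact interval $I\ni0$, and let $\bar u$ be the truncation of $u$ to $I$. Let $\vartheta$ solve \eqref{ode} on $\Omega_T\times\Gamma$, with $\bar u_l$ in place of $c_l$ and with initial value $\T\vartheta^{\ve,\ini}$. Let $v=v^\ve[\bar u_s-\bar u_a]$ at each time, and put
\[
N_l^\ve(u)=\big(F_l(\bar u_l),\ G_l(\bar u_l,\vartheta),\ H_M(v_l)\bar u_l\big).
\]
Then $\Phi^\ve(u)=(\T c_a,\T c_s)$, together with the traces on $\Gamma$, where $c_l$ solves \eqref{lin} with data $N_l^\ve(u)$.

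At a fixed point, $u$, $\vartheta$ and $v$ are constant in $x$ on each cell, so they are unfoldings. By Theorem~\ref{thm:flow}, the weak solutions whose concentrations lie in $I$ correspond exactly to the fixed points with values in $I$.

\begin{lemma}\label{lem:contr}
For every $I$ there is $\lambda$, independent of $\ve$, such that $\|\Phi^\ve(u)-\Phi^\ve(u')\|_\lambda\le\frac12\|u-u'\|_\lambda$ for all $u,u'\in Z$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$. The constants in this proof depend on $I$ but not on $\lambda$. The right-hand side of \eqref{ode} is globally Lipschitz in $\vartheta$, so $\vartheta$ exists and $|\vartheta|\le C$. For two inputs, Gronwall's lemma gives, pointwise in $(x,y)$,
\begin{equation}\label{odeest}
|\vartheta-\vartheta'|(t)\le C|\vartheta-\vartheta'|(0)+C\int_0^t|u-u'|\,d\tau .
\end{equation}
Here the initial values agree, so $\|\vartheta-\vartheta'\|_\lambda\le C\|u-u'\|_\lambda$. All factors in the products in $N_l^\ve$ are bounded, and \eqref{flowest} applies at each time. Hence $N=N_l^\ve(u)-N_l^\ve(u')$ satisfies $\|N\|_\lambda\le C\|u-u'\|_\lambda$.

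The difference $c$ of the two solutions of \eqref{lin} has data $N$ and vanishes initially. From \eqref{energy} and \eqref{trace} we get $\lambda^{1/2}\|c\|_\lambda+\|\nabla c\|_\lambda\le C\|N\|_\lambda$. Using \eqref{trace} again,
\[
\|\Phi^\ve(u)-\Phi^\ve(u')\|_\lambda\le C\lambda^{-1/4}\|u-u'\|_\lambda .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:micro}
Under Assumption~\ref{ass} there is a unique weak solution. It satisfies $0\le c_l\le L_*$ and $0\le\vartheta\le C$, with $L_*$ and $C$ independent of $\ve$.
\end{theorem}

\begin{proof}
Two weak solutions are fixed points of $\Phi^\ve$ for a sufficiently large $I$, so they coincide.

For existence, take $I=[0,L]$ with $L\ge\max_l\|c_l^\ini\|_\infty$, and let $(\T c_a,\T c_s)$ be the fixed point. The constants below are independent of $L$. Each right-hand side in \eqref{ode} is nonnegative when its own unknown vanishes and the other is nonnegative, so $\vartheta\ge0$. Adding the equations gives $\partial_t(\vartheta_{f,l}+\vartheta_{b,l})\le C(1+\vartheta_{f,l})$. Hence $\vartheta\le C$ and $G_l\le C$.

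Fix $l$ and write $c=c_l$. Where $c<0$ we have $\bar c=0$, so the data satisfy $f\ge0$, $G\ge0$ and $J=0$ there. Testing \eqref{lin} with $\min(c,0)$ gives $c\ge0$.

For $k\ge2$ put $\mu=1+\bar c$ and $\chi=\mu^{k/2}$. Test \eqref{lin} with $k\mu^{k-1}$, which is a Lipschitz function of $c$. Its primitive with value $1$ at $c=0$ is at least $\mu^k$, with equality for $c\le L$. Also $|F_l(\bar c)|+|H_M(v_l)\bar c|\le C\mu$, and $\nabla\mu=1_{\{0<c<L\}}\nabla c$. If $d$ is the ellipticity constant of $D_l$, the chain rule and \eqref{trace} give, with norms on $\Omega_l^\ve$,
\[
\|\chi(t)\|^2+2d\int_0^t\|\nabla\chi\|^2\le\|\chi(0)\|^2+Ck\int_0^t\|\chi\|\,\|\chi\|_{H^1}.
\]
For $k=2$, Young's inequality and Gronwall's lemma bound $\mu$ in $L^2(Q)$, where $Q=(0,T)\times\Omega_l^\ve$. For general $k$, we use $\int\chi^{10/3}dx\le\|\chi\|^{4/3}\|\chi\|_{L^6}^2$ and the Sobolev inequality of Lemma~\ref{lem:unf}(a) to obtain
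\[
\|\chi\|^2_{L^{10/3}(Q)}\le C\Big(\sup_t\|\chi\|^2+\int_0^T\|\chi\|_{H^1}^2\Big)\le C\|\chi(0)\|^2+Ck^2\|\chi\|_Q^2 .
\]
Thus $n_k=\max\{\|\mu\|_{L^k(Q)},1+\|c_l^\ini\|_\infty\}$ satisfies $n_{5k/3}\le(Ck^2)^{1/k}n_k$. The product of these factors over $k=2(5/3)^i$, $i\ge0$, converges. So $\bar c_l\le L_*$ and $c_l^\ini\le L_*$, with $L_*$ independent of $L$ and $\ve$. For $L>L_*$ this forces $\bar c_l=c_l$, and the fixed point is a weak solution.
\end{proof}

\section{Derivation of the macroscopic equations}\label{sec:macro}

We first pass to the limit in the linear problems \eqref{press} and \eqref{lin}.

\begin{lemma}\label{lem:limflow}
Let $g^\ve\to g$ in $L^2(\Omega_T\times\Gamma)$, and let $p^\ve$ solve \eqref{press} with data $g^\ve$ and $\int_\Omega m^\ve p^\ve=0$ at each time. There is a unique $(p,p^1)\in L^2(0,T;\Pi^0)$ with $\int_\Omega p=0$ and
\begin{equation}\label{press0}
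\int_\Omega B(\D^0(p,p^1),g;\D^0(q,q^1))\,dx=-\la V_D,\nabla q\ra_\Omega\qquad\text{for all }(q,q^1)\in\Pi^0
\end{equation}
for a.e.\ $t$. Moreover $m^\ve p^\ve\rightharpoonup p$ in $L^2(\Omega_T)$, and $\D^\ve p^\ve\to\D^0(p,p^1)$ strongly in $L^2(\Omega_T;\dot\Pi)$. Consequently $v^\ve[g^\ve]$ converges strongly to the triple $v^0[g]$ which Lemma~\ref{lem:cell} assigns to $(\D^0(p,p^1),g)$.
\end{lemma}

\begin{proof}
By \eqref{flowest} and Lemma~\ref{lem:unf}(a),(b), along a subsequence $m^\ve p^\ve\rightharpoonup p$ and $\pi^\ve:=\D^\ve p^\ve\rightharpoonup\pi:=\D^0(p,p^1)$. We have $\T V_D\to V_D$ in $L^2(\Omega;H^1(Y))$, and by periodicity
\[
\la V_D(x)\cdot\nu,\ y\cdot\nabla q+q_a^1\ra_{\partial Y}=V_D(x)\cdot\nabla q .
\]
Inserting the test functions of Lemma~\ref{lem:unf}(c) in \eqref{press} and using \eqref{bdry} therefore gives \eqref{press0}. Coercivity of $b$ shows that \eqref{press0} determines $\pi$. The jumps of $\pi$ between opposite faces determine $\nabla p$. So the solution is unique and the whole sequence converges.

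Finally, test \eqref{press} with $p^\ve$ and \eqref{press0} with $(p,p^1)$. This gives
\begin{align*}
\int_{\Omega_T}b(\pi^\ve,\pi^\ve)&=-\int_{\Omega_T}\big(B(0,g^\ve;\pi^\ve)+\la\T V_D\cdot\nu,\pi_a^\ve\ra_{\partial Y}\big)\\
&\longrightarrow-\int_{\Omega_T}\big(B(0,g;\pi)+V_D\cdot\nabla p\big)=\int_{\Omega_T}b(\pi,\pi).
\end{align*}
Since $b$ is an equivalent scalar product, the convergence is strong.
\end{proof}

\begin{lemma}\label{lem:limdiff}
Let $X=H^1(Y_l)$, and let $c^\ve$ solve \eqref{lin} with data $N^\ve\to(f,G,J)$ in $L^2$. There is a unique $(c,c^1)\in L^2(0,T;X^0)$ with $\partial_tc\in L^2(0,T;H^1(\Omega)')$, $c(0)=c_l^\ini$ and
\begin{equation}\label{lin0}
|Y_l|\la\partial_tc,\varphi\ra+\la D_l(\nabla c+\nabla_yc^1)-J,\nabla\varphi+\nabla_y\varphi^1\ra_{\Omega\times Y_l}=\la f,\varphi\ra_{\Omega\times Y_l}+\la G,\varphi\ra_{\Omega\times\Gamma}
\end{equation}
for a.e.\ $t$ and all $(\varphi,\varphi^1)\in X^0$. Moreover $\T c^\ve\to c$ in $L^2(\Omega_T;X)$ and $\T\nabla c^\ve\to\nabla c+\nabla_yc^1$ in $L^2(\Omega_T\times Y_l)$, both strongly.
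\end{lemma}

\begin{proof}
By \eqref{energy} and Lemma~\ref{lem:unf}, both convergences hold weakly along a subsequence, and $m^\ve c^\ve(T)\rightharpoonup c_T$ for some $c_T\in L^2(\Omega)$. Insert the test functions of Lemma~\ref{lem:unf}(c) in \eqref{lin}, and integrate by parts in time. In the limit we obtain the time integral of \eqref{lin0}, with first term
\[
|Y_l|\Big(\la c_T,\varphi(T)\ra_\Omega-\la c_l^\ini,\varphi(0)\ra_\Omega-\la c,\partial_t\varphi\ra_{\Omega_T}\Big).
\]
This proves the assertion on $\partial_tc$, equation \eqref{lin0}, $c(0)=c_l^\ini$ and $c(T)=c_T$. Testing \eqref{lin0} with $e^{-2\lambda t}(c,c^1)$ gives the analogue of \eqref{energy}. It implies uniqueness, so the whole sequence converges.

Take $\lambda=1$. The right-hand side of \eqref{energy} converges to that of its analogue, because the data converge strongly. Each of the three terms on the left has lower limit at least the corresponding limit term; for the first, use $\|c^\ve(T)\|^2_{\Omega_l^\ve}\ge|Y_l|\,\|m^\ve c^\ve(T)\|^2_\Omega$. Hence each term converges, and $\T c^\ve$, $\T\nabla c^\ve$ converge strongly in $L^2$. Finally, $\nabla_y\T c^\ve=\ve\T\nabla c^\ve\to0$.
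\end{proof}

Define $N_l^0$ and $\Phi^0$ in the same way as $N_l^\ve$ and $\Phi^\ve$, using $\vartheta^\ini$, $v^0$ and \eqref{lin0} in place of $\T\vartheta^{\ve,\ini}$, $v^\ve$ and \eqref{lin}. Thus $\Phi^0(u)=(c_a,c_s)$ does not depend on $y$.

\begin{lemma}\label{lem:fix}
For every $I$, the map $\Phi^0$ has a unique fixed point $u^0$, and the fixed points $u^\ve$ of $\Phi^\ve$ converge to $u^0$ in $Z$. The associated velocities, the unfolded gradients of the concentrations, and $\vartheta$ and $\partial_t\vartheta$ converge strongly as well.
\end{lemma}

\begin{proof}
Suppose that $\tilde u^\ve\to u$ in $Z$. The associated velocities converge by Lemma~\ref{lem:limflow}. The transporters converge by \eqref{odeest}, and their time derivatives by \eqref{ode}. Hence $N_l^\ve(\tilde u^\ve)\to N_l^0(u)$, and Lemma~\ref{lem:limdiff} gives $\Phi^\ve(\tilde u^\ve)\to\Phi^0(u)$ and the convergence of the gradients.

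In particular $\Phi^\ve\to\Phi^0$ pointwise. By Lemma~\ref{lem:contr}, $\Phi^0$ is a contraction, and its fixed point satisfies
\[
\|u^\ve-u^0\|_\lambda\le\tfrac12\|u^\ve-u^0\|_\lambda+\|\Phi^\ve(u^0)-\Phi^0(u^0)\|_\lambda .
\]
This is \eqref{key}. Now apply the first paragraph with $\tilde u^\ve=u^\ve$.
\end{proof}

Take $I=[0,L_*+1]$. By Theorem~\ref{thm:micro}, $u^\ve=(\T c_a^\ve,\T c_s^\ve)$ is the unfolded weak solution. Its limit $u^0=(c_a,c_s)$ has values in $[0,L_*]$, so the truncation is inactive in the limit too. It remains to eliminate the variable $y$.

For $\xi\in\R^3$ and $g\in\R$, Lemma~\ref{lem:cell} and the Lax--Milgram lemma give a unique $\pi$ with
\begin{equation}\label{cell}
\pi\in y\cdot\xi+\dot\Pi_\per,\qquad B(\pi,g;\rho)=0\quad\text{for all }\rho\in\Pi_\per .
\end{equation}
With $\zeta_j=\pi_j-y\cdot\xi$, this is the weak form of the periodic problem
\[
-\eta\Delta v_z+\nabla\zeta_z=-\xi,\qquad K_a^{-1}v_a+\nabla\zeta_a=-\xi,\qquad K_{sp}^{-1}v_{sp}+\nabla\zeta_{sp}=-\xi
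\]
for divergence free velocities. The interface conditions are those of \eqref{stress} and \eqref{kin}, with $\ve=1$ and with $\zeta_j$, $g$ in place of $p_j$, $c_s-c_a$. Let $w^i$ be the triple of velocities for $(\xi,g)=(-e_i,0)$, and let $r$ be the triple for $(\xi,g)=(0,1)$. For any triple $w$ put $\la w\ra=\int_{Y_z}w_z+\int_{Y_a}w_a+\int_{Y_{as}}w_{sp}$, and define
\begin{equation}\label{KM}
\bK e_i=\la w^i\ra,\qquad \bM=\la r\ra .
\end{equation}

Let $v^\ve$ be the sum of $v_z^\ve,v_a^\ve,v_{sp}^\ve$, each extended by zero to $\Omega$. As in \cite{CP}, let $P_l^\ve$ extend $p_l^\ve$ to the rest of each cell by its mean value over $\ve(k+Y_l)$.

\begin{theorem}\label{thm:darcy}
Under Assumption~\ref{ass}, $v^\ve\rightharpoonup v$ in $L^2(0,T;H(\dv,\Omega))$ and $P_a^\ve,P_s^\ve\rightharpoonup p$ in $L^2(\Omega_T)$. The matrix $\bK$ is symmetric and positive definite, and $(v,p)$ is the unique solution with $\int_\Omega p=0$ of
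\begin{equation}\label{darcy}
v+\bK\nabla p=\bM(c_s-c_a),\quad \dv v=0\ \text{ in }\Omega_T,\qquad v\cdot\nu=v_D\ \text{ on }(0,T)\times\partial\Omega .
\end{equation}
The velocities $v_j^\ve$, $j=z,a,sp$, converge strongly two-scale to
\begin{equation}\label{vel}
v_j=-\sum_{i=1}^3\partial_{x_i}p\;w_j^i+(c_s-c_a)\,r_j .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fix}, the unfolded velocities converge strongly to $v^0[c_s-c_a]$. Equation \eqref{press0} with $q=0$ says that, for a.e.\ $(t,x)$, $\D^0(p,p^1)$ solves \eqref{cell} with $\xi=\nabla p$ and $g=c_s-c_a$. Linearity gives \eqref{vel}, and $v=\la v^0[c_s-c_a]\ra$ satisfies the first equation in \eqref{darcy}. By \eqref{scalar},
\begin{equation}\label{meanflux}
B(\pi,g;y\cdot\xi')=-\la(v_z,v_a,v_{sp})\ra\cdot\xi'\qquad\text{for all }\xi'\in\R^3 .
\end{equation}
So \eqref{press0} with $q^1=0$ reads $\la v,\nabla q\ra_\Omega=\la v_D,q\ra_{\partial\Omega}$ for all $q\in H^1(\Omega)$. This is the rest of \eqref{darcy}.

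Let $\pi_\xi$ solve \eqref{cell} with $g=0$. Then \eqref{meanflux} gives $\bK\xi\cdot\xi'=b(\pi_\xi,y\cdot\xi')=b(\pi_\xi,\pi_{\xi'})$. For $\xi\ne0$ the function $\pi_\xi$ is not periodic, hence not constant. So $\bK$ is symmetric and positive definite, and \eqref{darcy} has only one solution.

Convergence of the unfoldings implies $v^\ve\rightharpoonup v$ in $L^2(\Omega_T)$, and $\dv v^\ve=0$ in $\Omega$ by \eqref{kin}. For the pressures, put $m^\ve=m^\ve(p_a^\ve,p_{sp}^\ve)$. By \eqref{flowest} and Lemma~\ref{lem:unf}(a), $\T p_a^\ve-m^\ve$ and $\T p_{sp}^\ve-m^\ve$ are $O(\ve)$ in $L^2$. By Lemma~\ref{lem:cell}, so is $\T p_z^\ve-m^\ve$. Hence $\|P_l^\ve-m^\ve\|_{\Omega_T}\le C\ve$, and the normalization of the pressures gives $\int_\Omega m^\ve\,dx\to0$ in $L^2(0,T)$. Now Lemma~\ref{lem:limflow} yields $P_l^\ve\rightharpoonup p$.
\end{proof}

With the velocities \eqref{vel}, let $\omega_l^i,z_l\in H^1_\per(Y_l)/\R$ solve, for all $\rho\in H^1_\per(Y_l)$,
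\begin{equation}\label{celldiff}
\la D_l(e_i+\nabla_y\omega_l^i),\nabla_y\rho\ra_{Y_l}=0,\qquad \la D_l\nabla_yz_l-H_M(v_l),\nabla_y\rho\ra_{Y_l}=0,
\end{equation}
and put
\[
\mathcal A_le_i=\frac1{|Y_l|}\int_{Y_l}D_l(e_i+\nabla_y\omega_l^i)\,dy,\qquad
\hat H_l=\frac1{|Y_l|}\int_{Y_l}\big(H_M(v_l)-D_l\nabla_yz_l\big)\,dy .
\]

\begin{theorem}\label{thm:conc}
Under Assumption~\ref{ass}, the whole sequence of microscopic solutions satisfies
\begin{gather*}
\T c_l^\ve\to c_l\ \text{ in }L^2(\Omega_T;H^1(Y_l)),\qquad \T\vartheta^\ve\to\vartheta\ \text{ in }H^1(0,T;L^2(\Omega\times\Gamma)),\\
\T\nabla c_l^\ve\to\nabla c_l+\sum_{i=1}^3\partial_{x_i}c_l\nabla_y\omega_l^i+c_l\nabla_yz_l\ \text{ in }L^2(\Omega_T\times Y_l).
\end{gather*}
The limits are nonnegative and bounded, $c_l\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$, and
\begin{equation}\label{macro}
\begin{aligned}
\partial_tc_l-\dv(\mathcal A_l\nabla c_l-\hat H_lc_l)&=\frac1{|Y_l|}\Big(\int_{Y_l}F_l(c_l)\,dy+\int_\Gamma G_l(c_l,\vartheta)\,d\gamma\Big)&&\text{in }\Omega_T,\\
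(\mathcal A_l\nabla c_l-\hat H_lc_l)\cdot\nu&=0&&\text{on }(0,T)\times\partial\Omega,
\end{aligned}
\end{equation}
with $c_l(0)=c_l^\ini$. The function $\vartheta$ solves \eqref{ode} on $\Omega_T\times\Gamma$ with $\vartheta(0)=\vartheta^\ini$. The coupled system \eqref{ode}, \eqref{darcy}--\eqref{vel}, \eqref{macro} has no other weak solution in this class with bounded concentrations.
\end{theorem}

\begin{proof}
The convergences and bounds come from Lemma~\ref{lem:fix} and Theorem~\ref{thm:micro}. The fixed point satisfies \eqref{lin0} with $f=F_l(c_l)$, $G=G_l(c_l,\vartheta)$ and $J=H_M(v_l)c_l$. Taking $\varphi=0$ gives $c_l^1=\sum_i\partial_{x_i}c_l\,\omega_l^i+c_lz_l$. Taking $\varphi^1=0$ then gives \eqref{macro}.

Conversely, given a weak solution with bounded concentrations, define $c_l^1$ by this formula and $p^1$ by \eqref{cell}. Then \eqref{press0} and \eqref{lin0} hold, so $(c_a,c_s)$ is a fixed point of $\Phi^0$ for every large $I$. Uniqueness follows from Lemma~\ref{lem:fix}.
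\end{proof}

\begin{remark}
The coefficients $\bK,\mathcal A_l,\hat H_l$ are those of \cite{CP}, and \eqref{cell} is the two-scale system derived there. In solving it, \cite{CP} sets $r_{sp}=0$ and omits the second condition in \eqref{stress} from the problem for $r$. Call the resulting vector $\bM'$. Since limits are unique, \eqref{darcy} holds with $\bM'$ exactly when $(\bM-\bM')(c_s-c_a)=0$, and it is then contained in Theorem~\ref{thm:darcy}. For example, both vectors vanish if $\delta$ is constant on $\Gamma$. We do not determine all cells for which they agree.

Convergence of extensions, as considered in \cite{CP}, also follows. Any extension of $c_l^\ve$ bounded in $L^2(0,T;H^1(\Omega))$ differs from $m^\ve c_l^\ve$ by $O(\ve)$ in $L^2(\Omega_T)$, by Poincar\'e's inequality in each cell. It therefore converges to $c_l$ in $L^2(0,T;H^\varsigma(\Omega))$ for every $\varsigma<1$.
\end{remark}

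The remaining assertion of \cite{CP} concerns regularity in time. Below, $\hat H_l(0)$ is computed from the flow driven by $c_s^\ini-c_a^\ini$.

\begin{theorem}\label{thm:time}
For every $\tau\in(0,T)$ we have $c_l\in H^1(\tau,T;H^1(\Omega))$, and $c_l^\ve$ is bounded in $H^1(\tau,T;H^1(\Omega_l^\ve))$. Both $c_a$ and $c_s$ belong to $H^1(0,T;H^1(\Omega))$ if and only if both initial fluxes $\mathcal A_l(0)\nabla c_l^\ini-\hat H_l(0)c_l^\ini$ have divergence in $L^2(\Omega)$ and zero normal trace on $\partial\Omega$.
\end{theorem}

\begin{proof}
We treat the microscopic and macroscopic problems together. Let $V$ and $H$ be the products of the two $H^1$-spaces and of the two $L^2$-spaces. Regard the transporters as known; by \eqref{ode} they are uniformly Lipschitz in $t$. The equations for $c=(c_a,c_s)$ read $\partial_tc+\mathcal B(t,c)=0$, where $\mathcal B(t,c)=A(t)c+\mathcal Q(t,c)$ and $A(t):V\to V'$ is the diffusion operator. It is uniformly elliptic and Lipschitz in $t$. For $c,c'\in V$ with values in $[0,L_*]$,
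\[
\|\mathcal Q(t,c)-\mathcal Q(t',c')\|_{V'}\le C\big(|t-t'|+\|c-c'\|_H^{1/2}\|c-c'\|_V^{1/2}\big).
\]
In the microscopic case these facts follow from Assumption~\ref{ass}, \eqref{flowest} and \eqref{trace}. In the macroscopic case, \eqref{flowest} passes to $v^0$ by Lemma~\ref{lem:limflow}. The energy estimates for \eqref{celldiff} show that $\mathcal A_l$ is Lipschitz in $t$, and that $\hat H_l$ is a bounded Lipschitz function of $(t,v_l)\in[0,T]\times L^2(Y_l)^3$. Ellipticity of $\mathcal A_l$ is proved as for $\bK$. Young's inequality now gives, for some $\theta>0$,
\begin{equation}\label{mono}
\la\mathcal B(t,c)-\mathcal B(t',c'),c-c'\ra\ge\theta\|c-c'\|_V^2-C\|c-c'\|_H^2-C|t-t'|^2(1+\|c'\|_V^2).
\end{equation}
Hence $d_h(t)=c(t+h)-c(t)$ satisfies on $(0,T-h)$
\begin{equation}\label{shift}
\frac d{dt}\|d_h\|_H^2+2\theta\|d_h\|_V^2\le C\|d_h\|_H^2+Ch^2(1+\|c\|_V^2).
\end{equation}
Multiply by $t^2$ and integrate, using $Ct\|d_h\|_H^2\le\theta t^2\|d_h\|_V^2+C'\|d_h\|_{V'}^2$. By \eqref{energy} and the equation, $c$ is bounded in $L^2(0,T;V)\cap H^1(0,T;V')$. Therefore $\int t^2\|d_h\|_V^2\,dt\le Ch^2$, which proves the first assertion.

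The condition on the initial fluxes says that $\mathcal B(0,c^\ini)\in H$ for the macroscopic problem. If it holds, then \eqref{mono} shows that $\mathcal E(t)=\|c(t)-c^\ini\|_H^2$ satisfies, on $(0,h)$,
\[
\mathcal E'\le C(\mathcal E+t^2+\mathcal E^{1/2})\le(C+h^{-1})\mathcal E+C'h .
\]
So $\|d_h(0)\|_H^2=\mathcal E(h)\le Ch^2$. Gronwall's lemma in \eqref{shift} gives $\int\|d_h\|_V^2\,dt\le Ch^2$, and thus $c\in H^1(0,T;V)$. Conversely, if $c\in H^1(0,T;V)$, then $\mathcal B(t,c(t))=-\partial_tc$ belongs to $H^1(0,T;V')\cap L^2(0,T;V)\subset C([0,T];H)$. Evaluating at $t=0$ gives $\mathcal B(0,c^\ini)\in H$.
\end{proof}

\begin{remark}
The condition can fail under the hypotheses of \cite{CP}. Take $v_D=0$ and $c_a^\ini=c_s^\ini=x_1+C\ge0$. The initial flow vanishes, so the initial flux is $\mathcal A_l(0)e_1$. Its normal component on the faces orthogonal to $e_1$ is not zero.
\end{remark}

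\section*{Appendix}

We use the notation at the end of Section~\ref{sec:model}. For $X=H^1(Y_l)$, Poincar\'e's inequality in $Y_l$ shows that $\|\D^\ve u\|$ is equivalent to $\|\nabla u\|_{\Omega_l^\ve}$, uniformly in $\ve$.

\begin{lemma}\label{lem:unf}
(a) Let $u\in X^\ve$ and $m=m^\ve u$, and let $m_\Omega$ be the mean of $m$ over $\Omega$. Then
\[
\|\T u-m\|_{L^2(\Omega;X)}\le C\ve\|\D^\ve u\|,\qquad \|m-m_\Omega\|_{L^6(\Omega)}\le C\|\D^\ve u\| .
\]
For $X=H^1(Y_l)$ we also have $\|u\|_{L^6(\Omega_l^\ve)}\le C\|u\|_{H^1(\Omega_l^\ve)}$.

(b) Let $u^\ve\in L^2(0,T;X^\ve)$, with $m^\ve u^\ve$ bounded in $L^2(\Omega_T)$ and $\D^\ve u^\ve$ bounded in $L^2(\Omega_T;\dot X)$. Then, along a subsequence, $m^\ve u^\ve\rightharpoonup u$ and $\D^\ve u^\ve\rightharpoonup\D^0(u,u^1)$ for some $(u,u^1)\in L^2(0,T;X^0)$.

(c) Let $q\in C^\infty(\overline{\Omega_T})$, and let $q^1$ be a finite sum of products $\zeta(t,x)\rho(y)$ with $\zeta\in C^\infty(\overline{\Omega_T})$ and $\rho\in X_\per$. Such pairs are dense in $L^2(0,T;X^0)$. The functions $q^\ve=q+\ve q^1(t,x,x/\ve)$ take values in $X^\ve$, and uniformly in $t$
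\[
\D^\ve q^\ve\to\D^0(q,q^1)\ \text{ in }L^2(\Omega;\dot X),\qquad \T q^\ve\to q,\quad \T\partial_tq^\ve\to\partial_tq\ \text{ in }L^2(\Omega;X).
\]
\end{lemma}

\begin{proof}
(a) The first inequality holds because the $X$-norm of a function minus its mean is an equivalent norm on $\dot X$. Put $w=\ve^{-1}(\T u-m)$. Consider one component of $u$, and let $y$ lie in the part $\Sigma_i$ of the face $\{y_i=0\}$ which bounds its reference domain. The traces from adjacent cells agree, that is, $\T u(x,y+e_i)=\T u(x+\ve e_i,y)$ if $x,x+\ve e_i\in\Omega$. Hence
\begin{equation*}\tag{A}\label{face}
w(x,y+e_i)-w(x+\ve e_i,y)=\frac{m(x+\ve e_i)-m(x)}\ve .
\end{equation*}
Since $\Sigma_i$ has positive area, the trace theorem bounds these difference quotients of $m$ in $L^2$ by $C\|\D^\ve u\|$.

Interpolate the values of $m$ trilinearly between the cell centres. On each small cube, the norms of the interpolant and of its gradient are comparable to those of the nodal values and of their difference quotients. The Sobolev--Poincar\'e inequality on the cube spanned by all centres therefore gives the second inequality. For $X=H^1(Y_l)$, the inequality $\|u-m\|_{L^6}\le C\|\nabla u\|_{L^2}$ on each cell is scale invariant. Summing over the cells, with $\ell^2\subset\ell^6$, gives the third.

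(b) Pass to a subsequence with $m^\ve u^\ve\rightharpoonup u$ and $w^\ve\rightharpoonup w$ in $L^2(\Omega_T;X)$. Multiply \eqref{face} by a function in $C_c^\infty(\Omega_T)$, integrate, and move the translations onto that function. In the limit, $w(\cdot,y+e_i)-w(\cdot,y)=\partial_{x_i}u$ for a.e.\ $y\in\Sigma_i$, for each component. Thus $\nabla u\in L^2(\Omega_T)^3$, and $u^1=w-y\cdot\nabla u$ is periodic.

(c) Density holds for smooth functions in $H^1(\Omega)$ and for tensor products in $L^2$. The convergences follow from Taylor's formula for $q$ and $\zeta$ on each cell.
\end{proof}

\end{document}
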